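\documentclass[10pt]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\eps}{\epsilon}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oC}{\mathring{\mathcal{C}}}
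\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\HJ}{\mathrm{HJ}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\locLip}{\mathrm{locLip}}

\begin{document}

\title[A short proof of well-posedness on convex cones]{A short proof of well-posedness for monotone Hamilton--Jacobi equations on convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hamilton--Jacobi equation, convex cone, domain of dependence}
\subjclass[2020]{35D40, 35F21}

\begin{abstract}
Chen and Xia showed that a Hamilton--Jacobi equation with a monotone nonlinearity is well-posed on a convex cone without any boundary condition. We give a short and self-contained proof of their theorem, including the Lipschitz bounds, the viscosity inequalities on the boundary, and the variational formulas. Both comparison and existence are deduced from one mean value inequality for the nonlinearity.
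\end{abstract}

\maketitle

\section{Introduction}

Works such as \cite{mourrat,CXspin,DM} relate the free energy of mean-field disordered systems to the Cauchy problem
\begin{align}\label{e.hj}
    \begin{cases}
    \partial_t f-\H(\nabla f)=0, & \text{on }\R_+\times\cC,\\
    f(0,\cdot)=\psi, & \text{on }\cC.
    \end{cases}
\end{align}
Here $\R_+=[0,\infty)$, the set $\cC$ is a closed convex cone, and both $\H$ and $\psi$ increase in the directions of the dual cone. In finite dimensions, Chen and Xia \cite[Theorem~1.2]{CX} proved that \eqref{e.hj} is well-posed when the equation is imposed only in the interior of $\cC$, and they established the main properties of the solution. Their framework is used, for instance, in \cite{CXspin,issa,CM}. Our purpose is to give a simpler proof of their theorem.

Following \cite{CN,Sou86}, the proof in \cite{CX} keeps contact points away from $\partial\cC$ by a singular penalty built from the distance to the boundary. It extends $\H$ and $\psi$ to the whole space, and invokes Perron's method and the existence theory on the whole space. It also runs five separate arguments by doubling of variables \cite[Propositions~2.1, 3.1, 4.2, 5.1 and~5.2]{CX}. The treatment of the orthant in \cite[Appendix~A]{DM} handles the boundary in the same way.

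We start instead from the fact that the gradient of $\H$ lies in $\cC$. On a convex region where $\H$ is $V$-Lipschitz, this gives
\begin{align}\label{e.idea}
    \H(p)-\H(q)\leq\max_{k\in\cC,\,|k|\leq V}\la k,p-q\ra.
\end{align}
The solution at $(t,x)$ should therefore depend only on the points $(t-s,x+sk)$ with $0\leq s\leq t$, $k\in\cC$ and $|k|\leq V$. When $x$ is interior, these points form a compact set which avoids $\partial\cC$. We prove comparison on this set, with no barrier at the boundary or at infinity. The inequality \eqref{e.idea} also expresses $\H$ as a min--max, which yields a time discretization whose steps never leave $\cC$. The limit of this scheme is monotone and Lipschitz by construction, and the verification of the equation is the same at boundary points as at interior points.

The tools are adapted from classical ones. Cones of dependence for viscosity solutions go back to \cite{CL}. Optimizing over the convex hull of a point and a convex set is the idea of the mean value inequality of Clarke and Ledyaev \cite{ClLe}. Min--max representations of the nonlinearity and the associated schemes come from differential games \cite{ES,Sou85}, and we pass to the limit as in \cite{BS}. No result of these papers or of \cite{CX} is assumed: we only use calculus, the Arzel\`a--Ascoli theorem, and basic facts on convex sets and functions.

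\subsection{Definitions and the main result}

We keep the notation of \cite{CX}. The space $\cH$ is a finite-dimensional Hilbert space, $B(x,r)$ is the closed ball with center $x$ and radius $r$, and $g\lfloor_\cD$ is the restriction of $g$ to $\cD$.

\subsubsection{Cones}
We fix a closed convex cone $\cC\subset\cH$ whose interior $\oC$ is nonempty. Note that $\oC+\cC\subset\oC$. For $r\geq0$, we write
\begin{align*}
    \cC_r=\cC\cap B(0,r).
\end{align*}
The dual cone $\cC^*=\{x\in\cH:\la x,y\ra\geq0,\ \forall y\in\cC\}$ satisfies $(\cC^*)^*=\cC$. A function $g$ on $\cD\subset\cH$ is \textit{$\cC^*$-increasing} when $x,y\in\cD$ and $x-y\in\cC^*$ imply $g(x)\geq g(y)$.

\subsubsection{Viscosity solutions}
Given $\cD\in\{\oC,\cC\}$ and $\sG:\cH\to\R$, the symbol $\HJ(\cD,\sG)$ stands for the equation $\partial_tf-\sG(\nabla f)=0$ on $\R_+\times\cD$. We write $\HJ(\cD,\sG;\psi)$ when the condition $f(0,\cdot)=\psi$ is added.

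\begin{definition}[Viscosity solutions]
A \textit{subsolution} (resp., \textit{supersolution}) of $\HJ(\cD,\sG)$ is an upper (resp., lower) semi-continuous $f:\R_+\times\cD\to\R$ such that
\begin{align}\label{e.visc}
    \partial_t\phi(t,x)\leq\sG(\nabla\phi(t,x))\qquad\big(\text{resp., }\ \partial_t\phi(t,x)\geq\sG(\nabla\phi(t,x))\big)
\end{align}
whenever $\phi$ is smooth and $f-\phi$ has a local maximum (resp., minimum), relative to $(0,\infty)\times\cD$, at a point $(t,x)$ of this set. A \textit{solution} is a function that is both.
\end{definition}

When $\cD=\oC$ and $f$ is defined on $\R_+\times\cC$, these terms refer to the restriction of $f$ to $\R_+\times\oC$.

\subsubsection{Classes of functions}
The real-valued $\cC^*$-increasing functions on $\cD$ that are Lipschitz, or locally Lipschitz, form the classes $\Gamma^\nearrow_\Lip(\cD)$ and $\Gamma^\nearrow_\locLip(\cD)$. The Lipschitz constant of $g$ is $\|g\|_\Lip$. For $f:\R_+\times\cC\to\R$, we write
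\begin{itemize}
    \item $f\in\fM$ if $f(t,\cdot)$ is $\cC^*$-increasing for every $t\geq0$;
    \item $f\in\fL$ if $f(0,\cdot)$ is Lipschitz and $\sup_{t>0,\,x\in\cC}t^{-1}|f(t,x)-f(0,x)|<\infty$;
    \item $f\in\fL_\Lip$ if $f\in\fL$ and $\sup_{t\geq0}\|f(t,\cdot)\|_\Lip<\infty$.
\end{itemize}
The conjugate over $\cC$ of a function $g$ is $g^*(y)=\sup_{x\in\cC}\{\la x,y\ra-g(x)\}$.

\begin{theorem}\label{t}
Let $\H:\cH\to\R$ be such that $\H\lfloor_\cC\in\Gamma^\nearrow_\locLip(\cC)$.
\begin{enumerate}[itemsep=0.6em]
    \item\label{i.cp} {\rm(Comparison principle)}
    For every subsolution $u$ and supersolution $v$ of $\HJ(\oC,\H)$ in $\fM\cap\fL_\Lip$,
    \begin{align}\label{e.cp}
        \sup_{\R_+\times\cC}(u-v)=\sup_{\{0\}\times\cC}(u-v).
    \end{align}
    If $\H\lfloor_\cC$ is Lipschitz and $u,v$ are only in $\fM\cap\fL$, then \eqref{e.cp} holds with $\R_+\times\oC$ on the left, and it holds as written provided that each $v(t,\cdot)$ is continuous at the points of $\partial\cC$.

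    \item\label{i.exist} {\rm(Existence of solutions)}
    Let $\psi\in\Gamma^\nearrow_\Lip(\cC)$ and $L=\|\psi\|_\Lip$. Then $\HJ(\oC,\H;\psi)$ has exactly one solution $f$ in $\fM\cap\fL_\Lip$. If $\H\lfloor_\cC$ is Lipschitz, every solution in $\fM\cap\fL$ agrees with $f$ on $\R_+\times\oC$, and hence on $\R_+\times\cC$ if it is continuous there. Moreover:
    \begin{enumerate}[itemsep=0.4em,topsep=0.4em]
        \item\label{i.lip} {\rm(Lipschitzness)}
        The function $f$ is Lipschitz, with
        \begin{align*}
            \sup_{t\geq0}\|f(t,\cdot)\|_\Lip=L,\qquad\sup_{x\in\cC}\|f(\cdot,x)\|_\Lip\leq\max_{\cC_L}|\H|.
        \end{align*}

        \item\label{i.time} {\rm(Monotonicity in time)}
        If $\H\lfloor_\cC\geq0$, then $f(\cdot,x)$ is nondecreasing for each $x\in\cC$.

        \item\label{i.mod} {\rm(Solving modified equations)}
        If $\sF\in\Gamma^\nearrow_\locLip(\cH)$ agrees with $\H$ on $\cC_L$, then $f$ solves $\HJ(\cC,\sF;\psi)$. It is the only solution in $\fL_\Lip$, and the only one in $\fL$ if $\sF$ is Lipschitz.

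        \item\label{i.var} {\rm(Variational representations)}
        If $\H\lfloor_\cC$ is convex, then
        \begin{align}\label{e.hopf_lax}
            f(t,x)=\sup_{y\in\cC}\left\{\psi(x+y)-t\H^*\left(\frac yt\right)\right\},\quad\forall(t,x)\in\R_+\times\cC,
        \end{align}
        where the right-hand side is read as $\psi(x)$ at $t=0$. If $\psi$ is convex, then
        \begin{align}\label{e.hopf}
            f(t,x)=\sup_{z\in\cC}\inf_{y\in\cC}\left\{\la z,x-y\ra+\psi(y)+t\H(z)\right\},\quad\forall(t,x)\in\R_+\times\cC.
        \end{align}
    \end{enumerate}
\end{enumerate}
\end{theorem}

This statement differs from \cite[Theorem~1.2]{CX} in two ways. First, three hypotheses are dropped: that $\cC$ is pointed and, in \eqref{i.var}, that $\cC$ has the Fenchel--Moreau property and that $\H\lfloor_\cC$ is bounded below. Second, for the larger class $\fM\cap\fL$, we state the continuity needed to draw a conclusion on $\partial\cC$ itself. This proviso is not written in \cite{CX}, but Example~\ref{ex} shows that the conclusion on $\partial\cC$ is false without it.

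\begin{proof}
Part~\eqref{i.cp} is Corollary~\ref{c.cp}, and it implies the uniqueness assertions at the start of Part~\eqref{i.exist}. Corollary~\ref{c.exist} provides a Lipschitz solution $f$, the spatial identity in \eqref{i.lip}, and \eqref{i.mod}. Proposition~\ref{p.time} gives the temporal bound in \eqref{i.lip}, as well as \eqref{i.time}. The formulas in \eqref{i.var} are Propositions~\ref{p.hopf_lax} and~\ref{p.hopf}.
\end{proof}

\begin{example}\label{ex}
Take $\cH=\R$, $\cC=\R_+$, $\H=0$ and $u=0$. Let $v(t,0)=-t$, and $v(t,x)=0$ for $x>0$. Both $u$ and $v$ lie in $\fM\cap\fL$ and solve $\HJ(\oC,\H;0)$, and $v$ is even lower semi-continuous on $\R_+\times\cC$. However, $(u-v)(t,0)=t$.
\end{example}

\subsection{Organization of the paper}
Section~\ref{s.prelim} establishes \eqref{e.idea}, from which comparison and existence are derived in Section~\ref{s.wp}. The remaining properties follow by comparing the solution with explicit functions. Section~\ref{s.time} treats the dependence on time, and Section~\ref{s.var} the variational formulas.

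\subsubsection{Additional notation and convention}
We call $p\in\cH$ a \textit{slope} of $f$ if $p=\nabla\phi(t,x)$, where $\phi$ is smooth and $f-\phi$ has a local extremum at some $(t,x)\in(0,\infty)\times\oC$. Thus, slopes are only taken at interior points.

\section{Preliminary results}\label{s.prelim}

We need two elementary lemmas. The first locates the gradients of test functions, and the second is the precise form of \eqref{e.idea}.

\begin{lemma}[Slopes]\label{l.slope}
Let $g$ be a real-valued function on a neighborhood of $x\in\cH$, and suppose that $g-\phi$ has a local extremum at $x$, with $\phi$ smooth. If $g$ is $\cC^*$-increasing, then $\nabla\phi(x)\in\cC$. If $g$ is $R$-Lipschitz, then $|\nabla\phi(x)|\leq R$.
\end{lemma}

\begin{proof}
Let $y\in\cH$. According to whether the extremum is a maximum or a minimum,
\begin{align*}
    \la\nabla\phi(x),y\ra\geq\limsup_{\eps\searrow0}\frac{g(x+\eps y)-g(x)}{\eps}
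    \quad\text{or}\quad
    \la\nabla\phi(x),y\ra\geq\limsup_{\eps\searrow0}\frac{g(x)-g(x-\eps y)}{\eps}.
\end{align*}
If $g$ is $\cC^*$-increasing, both quotients are nonnegative for $y\in\cC^*$, so $\nabla\phi(x)\in(\cC^*)^*=\cC$. If $g$ is $R$-Lipschitz, both are at least $-R|y|$, and we take $y=-\nabla\phi(x)$.
\end{proof}

To treat $\H$ and $\sF$ together, we consider pairs $(\sG,\cE)$ with the following property.
\begin{enumerate}[label={\rm(G)}]
    \item\label{G} The set $\cE\subset\cH$ is convex with nonempty interior, and the restriction of $\sG:\cH\to\R$ to $\cE$ is $\cC^*$-increasing and $V$-Lipschitz, for some $V\geq0$.
\end{enumerate}
For $\H$ and $\sF$ as in Theorem~\ref{t} and any $R>0$, the pairs $(\H,\cC_R)$ and $(\sF,B(0,R))$ satisfy \ref{G}. So does $(\H,\cC)$ if $\H\lfloor_\cC$ is Lipschitz, and so does $(\sF,\cH)$ if $\sF$ is Lipschitz.

\begin{lemma}[Mean value inequality]\label{l.mvi}
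Under \ref{G}, we have
\begin{align}\label{e.mvi}
    \sG(p)-\sG(q)\leq\max_{k\in\cC_V}\la k,p-q\ra,\quad\forall p,q\in\cE,
\end{align}
and consequently
\begin{align}\label{e.minmax}
    \sG(p)=\min_{q\in\cE}\max_{k\in\cC_V}\left\{\sG(q)+\la k,p-q\ra\right\},\quad\forall p\in\cE.
\end{align}
\end{lemma}

\begin{proof}
The interior of $\cE$ is convex and dense in $\cE$. By continuity, we may thus assume in \eqref{e.mvi} that it contains the segment $[q,p]$. For small $\eps$, the standard mollification $\sG_\eps$ of $\sG\lfloor_\cE$ is defined near this segment, where it is smooth, $\cC^*$-increasing and $V$-Lipschitz. Lemma~\ref{l.slope} with $g=\phi=\sG_\eps$ gives $\nabla\sG_\eps\in\cC_V$. By the mean value theorem, $\sG_\eps(p)-\sG_\eps(q)=\la k,p-q\ra$ for some $k\in\cC_V$. Letting $\eps\to0$ proves \eqref{e.mvi}. Since \eqref{e.mvi} is an equality at $q=p$, we get \eqref{e.minmax}.
\end{proof}

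\section{Well-posedness}\label{s.wp}

We deduce comparison from \eqref{e.mvi} in Proposition~\ref{p.dod}, and existence from \eqref{e.minmax} in Proposition~\ref{p.exist}. The two corollaries specialize these results to the equations in Theorem~\ref{t}.

\subsection{Comparison principles}

\begin{proposition}[Domain of dependence]\label{p.dod}
Assume \ref{G}. Let $u$ be a subsolution and $v$ a supersolution of $\HJ(\oC,\sG)$, both having all their slopes in $\cE$. Then
\begin{align}\label{e.dod}
    (u-v)(T,x_0)\leq\max_{k\in\cC_V}\,(u-v)(0,x_0+Tk),\quad\forall(T,x_0)\in\R_+\times\oC.
\end{align}
\end{proposition}

\begin{proof}
Choose $r>0$ with $B(x_0,r)\subset\oC$, and consider the compact sets
\begin{align*}
    \Lambda=\left\{(t,x_0+(T-t)k):t\in[0,T],\ k\in\cC_V\right\},\qquad Q=[0,T+1]\times\left(B(x_0,r)+T\cC_V\right).
\end{align*}
We have $\Lambda\subset Q\subset\R_+\times\oC$. Write $\tau(w)$ for the time coordinate of $w\in\R\times\cH$. Every $w\in\Lambda$ with $\tau(w)>0$ is interior to $Q$. Since $\cC_V$ is convex,
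\begin{align}\label{e.move}
    w+s(-1,k)\in\Lambda,\quad\forall w\in\Lambda,\ k\in\cC_V,\ s\in[0,\tau(w)].
\end{align}

Let $m$ be the right-hand side of \eqref{e.dod}. If \eqref{e.dod} fails, there is $\delta>0$ such that $m'=(u-v)(T,x_0)-\delta T$ exceeds $m$. For $\alpha>0$, let $(z_\alpha,z'_\alpha,w_\alpha)$ maximize the upper semi-continuous function
\begin{align*}
    \Psi_\alpha(z,z',w)=u(z)-v(z')-\frac\alpha2|z-w|^2-\frac\alpha2|z'-w|^2-\delta\tau(w)
\end{align*}
over $Q\times Q\times\Lambda$. Taking $z=z'=w=(T,x_0)$ shows that the maximum is at least $m'$. As $u$ and $-v$ are bounded above on $Q$, the three points $z_\alpha,z'_\alpha,w_\alpha$ converge to a common limit $w_\infty\in\Lambda$ along a sequence $\alpha\to\infty$. By semi-continuity, $(u-v)(w_\infty)\geq m'>m$, which forces $\tau(w_\infty)>0$. Hence, we can fix $\alpha$ such that $\tau(w_\alpha)>0$ and $z_\alpha,z'_\alpha$ are interior to $Q$.

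Set $(a,p)=\alpha(z_\alpha-w_\alpha)$ and $(b,q)=\alpha(w_\alpha-z'_\alpha)$. Maximality in $z$ and in $z'$ shows that $p$ is a slope of $u$ with $a\leq\sG(p)$, and that $q$ is a slope of $v$ with $b\geq\sG(q)$. At the maximizer, the gradient of $\Psi_\alpha$ in $w$ is $(a-b-\delta,\,p-q)$. By \eqref{e.move}, its inner product with $(-1,k)$ is nonpositive for each $k\in\cC_V$. Therefore,
\begin{align*}
    \delta+\max_{k\in\cC_V}\la k,p-q\ra\leq a-b\leq\sG(p)-\sG(q).
\end{align*}
Since $p,q\in\cE$, this contradicts \eqref{e.mvi}.
\end{proof}

\begin{corollary}\label{c.cp}
Part~\eqref{i.cp} of Theorem~\ref{t} holds.
\end{corollary}

\begin{proof}
By Lemma~\ref{l.slope}, the slopes of $u,v\in\fM$ lie in $\cC$, and they lie in some $\cC_R$ if $u,v\in\fL_\Lip$. So Proposition~\ref{p.dod} applies with the pair $(\H,\cC_R)$, or with $(\H,\cC)$ if $\H\lfloor_\cC$ is Lipschitz. Setting $m=\sup_{\{0\}\times\cC}(u-v)$, we get $u-v\leq m$ on $\R_+\times\oC$. As $(u-v)(0,\cdot)$ is continuous, the supremum over $\R_+\times\oC$ equals $m$.

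To reach $\partial\cC$, pick $e\in\oC\cap\cC^*$. Such a point exists: otherwise, separation gives $n\neq0$ with $\la n,\cdot\ra\geq0$ on $\cC$ and $\la n,\cdot\ra\leq0$ on $\cC^*$, so that $n\in\cC^*$ and $|n|^2\leq0$. For $x\in\partial\cC$ and $\eps>0$,
\begin{align*}
    u(t,x)\leq u(t,x+\eps e)\leq v(t,x+\eps e)+m.
\end{align*}
We let $\eps\to0$ and use the continuity of $v(t,\cdot)$ at $x$, which is automatic if $v\in\fL_\Lip$.
\end{proof}

\subsection{Existence of solutions}

From now on, we fix $\psi\in\Gamma^\nearrow_\Lip(\cC)$ and set $L=\|\psi\|_\Lip$. In the next statement, the contact point may lie on the boundary of the cone.

\begin{proposition}[Existence of solutions]\label{p.exist}
Assume \ref{G} with $\cE$ compact. There is a Lipschitz function $f\in\fM$, with $f(0,\cdot)=\psi$ and $\sup_{t\geq0}\|f(t,\cdot)\|_\Lip=L$, that has the following property. If $\phi$ is smooth, $f-\phi$ has a local maximum (resp., minimum) at $(t,x)\in(0,\infty)\times\cC$, and $\nabla\phi(t,x)\in\cE$, then \eqref{e.visc} holds.
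\end{proposition}

\begin{proof}
\textit{Step 1 (construction).}
For $h>0$ and a Lipschitz function $g:\cC\to\R$, define
\begin{align*}
    S_hg(x)=\min_{q\in\cE}\max_{k\in\cC_V}\left\{g(x+hk)+h\left(\sG(q)-\la k,q\ra\right)\right\},\quad\forall x\in\cC.
\end{align*}
This makes sense because $x+hk\in\cC$. For two such functions $g,g'$ and $x,x'\in\cC$, the definition gives
\begin{align*}
    S_hg(x)-S_hg'(x')\leq\max_{k\in\cC_V}\left\{g(x+hk)-g'(x'+hk)\right\}.
\end{align*}
Taking $g=g'$, we see that $S_h$ preserves the convex class of $\cC^*$-increasing $L$-Lipschitz functions. Taking $x=x'$, we see that $S_h$ does not increase uniform distances. Also, $|S_h\psi-\psi|\leq Mh$ with $M=LV+\max_{q\in\cE}(|\sG(q)|+V|q|)$. Set
\begin{align}\label{e.scheme}
    f_h(t,\cdot)=
    \begin{cases}
        \left(1-\frac th\right)\psi+\frac th\,S_h\psi, & 0\leq t\leq h,\\[2pt]
        S_h\left(f_h(t-h,\cdot)\right), & t\geq h.
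    \end{cases}
\end{align}
The two expressions agree at $t=h$. By induction over the intervals $[nh,(n+1)h]$, the function $f_h$ is $\cC^*$-increasing and $L$-Lipschitz in $x$, and $M$-Lipschitz in $t$. By the Arzel\`a--Ascoli theorem, $f_h$ converges locally uniformly on $\R_+\times\cC$ along a sequence $h\to0$. The limit $f$ has the same three properties, and $f(0,\cdot)=\psi$.

\textit{Step 2 (viscosity inequalities).}
Suppose that $f-\phi$ has a local maximum at $(t,x)\in(0,\infty)\times\cC$. Write $a=\partial_t\phi(t,x)$ and $p=\nabla\phi(t,x)$, and assume $p\in\cE$. After adding $|\cdot-(t,x)|^2$ to $\phi$, the point $(t,x)$ is the only maximizer over some compact neighborhood $N$ of $(t,x)$ in $(0,\infty)\times\cC$. Maximizers $(t_h,x_h)$ of $f_h-\phi$ over $N$ then converge to $(t,x)$. For small $h$, all the points $(t_h-h,x_h+hk)$ with $k\in\cC_V$ belong to $N$. Hence, uniformly in $k\in\cC_V$,
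\begin{align*}
    f_h(t_h-h,x_h+hk)-f_h(t_h,x_h)&\leq\phi(t_h-h,x_h+hk)-\phi(t_h,x_h)\\
    &=h\left(\la k,p\ra-a\right)+o(h).
\end{align*}
Add $h(\sG(q)-\la k,q\ra)$ to both sides, maximize over $k\in\cC_V$, and minimize over $q\in\cE$. The left-hand side becomes $0$ by \eqref{e.scheme}, and the right-hand side becomes $h(\sG(p)-a)+o(h)$ by \eqref{e.minmax}. Thus $a\leq\sG(p)$. At a local minimum, we subtract the quadratic term and use minimizers. The displayed inequality is then reversed, and we get $a\geq\sG(p)$.
\end{proof}

\begin{corollary}\label{c.exist}
For $\H$ as in Theorem~\ref{t}, the problem $\HJ(\oC,\H;\psi)$ has a Lipschitz solution $f\in\fM\cap\fL_\Lip$ with $\sup_{t\geq0}\|f(t,\cdot)\|_\Lip=L$. This solution satisfies Theorem~\ref{t}~\eqref{i.mod}.
\end{corollary}

\begin{proof}
Let $f$ be given by Proposition~\ref{p.exist} for the pair $(\H,\cC_{L+1})$. Being Lipschitz, it belongs to $\fL_\Lip$. Its slopes lie in $\cC_L$ by Lemma~\ref{l.slope}, so it solves $\HJ(\oC,\H;\psi)$.

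Let $\sF$ be as in \eqref{i.mod}. For $R>L$, let $f^R$ be given by Proposition~\ref{p.exist} for the pair $(\sF,B(0,R))$. The slopes of $f^R$ also lie in $\cC_L$, where $\sF=\H$. Hence $f^R$ solves $\HJ(\oC,\H;\psi)$, and $f^R=f$ by Corollary~\ref{c.cp}. So $f$ satisfies the viscosity inequalities for $\sF$ at every contact point in $(0,\infty)\times\cC$ where $|\nabla\phi|\leq R$. As $R$ is arbitrary, $f$ solves $\HJ(\cC,\sF;\psi)$.

Any solution $g$ of $\HJ(\cC,\sF;\psi)$ is continuous on $\R_+\times\cC$ and solves $\HJ(\oC,\sF)$. We apply Proposition~\ref{p.dod} to $f$ and $g$ in both orders, using the pair $(\sF,B(0,R))$ with $R$ large if $g\in\fL_\Lip$, and the pair $(\sF,\cH)$ if $\sF$ is Lipschitz. This gives $g=f$ on $\R_+\times\oC$, and then everywhere by continuity.
\end{proof}

\section{Monotonicity and Lipschitzness in time}\label{s.time}

In the rest of the paper, $f$ is the solution from Corollary~\ref{c.exist}. Its two temporal properties are contained in a single estimate.

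\begin{proposition}[Time increments]\label{p.time}
For all $s,t\geq0$ and $x\in\cC$,
\begin{align*}
    t\min_{\cC_L}\H\leq f(s+t,x)-f(s,x)\leq t\max_{\cC_L}\H.
\end{align*}
\end{proposition}

\begin{proof}
Fix $s$. For $c\in\R$, the function $(t,x)\mapsto f(s,x)+ct$ belongs to $\fM\cap\fL_\Lip$ and has time derivative $c$. Its slopes lie in $\cC_L$ by Lemma~\ref{l.slope}. It is therefore a subsolution of $\HJ(\oC,\H)$ for $c=\min_{\cC_L}\H$, and a supersolution for $c=\max_{\cC_L}\H$. We compare both with the solution $f(s+\cdot,\cdot)\in\fM\cap\fL_\Lip$ by Corollary~\ref{c.cp}.
\end{proof}

\section{Variational representations of solutions}\label{s.var}

Each of \eqref{e.hopf_lax} and \eqref{e.hopf} is a supremum of explicit subsolutions, so the only real task is to check the supersolution inequality. This point of view is classical on the whole space; see \cite{BE,LR} and the discussion in \cite[Section~1.1]{CM}. The first lemma below replaces the Fenchel--Moreau property assumed in \cite{CX}. A biconjugation identity on general cones also appears in \cite[Section~2]{CM}.

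\begin{lemma}[Biconjugation]\label{l.biconj}
If $g\in\Gamma^\nearrow_\locLip(\cC)$ is convex, then $g(x)=\max_{y\in\cC}\{\la x,y\ra-g^*(y)\}$ for every $x\in\cC$.
\end{lemma}

\begin{proof}
We always have $g(x)\geq\la x,y\ra-g^*(y)$, with equality when $y$ is a subgradient of $g$ at $x$. So it suffices to find a subgradient in $\cC$. At $x\in\oC$, subgradients exist. By Lemma~\ref{l.slope}, they lie in $\cC$ and their norm is at most the Lipschitz constant of $g$ on $\cC_{|x|+1}$. At $x\in\partial\cC$, we take a limit point of subgradients at interior points tending to $x$.
\end{proof}

\begin{lemma}[Suprema of subsolutions]\label{l.sup}
Let $(u_i)$ be a family of Lipschitz subsolutions of $\HJ(\oC,\H)$ in $\fM$, each $L$-Lipschitz in $x$, such that $\sup_iu_i(0,\cdot)=\psi$. Then $g=\sup_iu_i$ is finite and lower semi-continuous, and its slopes lie in $\cC_L$. If $g$ is a supersolution of $\HJ(\oC,\H)$, then $g=f$.
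\end{lemma}

\begin{proof}
Corollary~\ref{c.cp} gives $u_i\leq f$ for every $i$, so $g\leq f$. As a supremum, $g$ is lower semi-continuous, belongs to $\fM$, and is $L$-Lipschitz in $x$. Its slopes thus lie in $\cC_L$ by Lemma~\ref{l.slope}. If $g$ is a supersolution, Proposition~\ref{p.dod} with the pair $(\H,\cC_{L+1})$ gives $f\leq g$ on $\R_+\times\oC$. This extends to $\R_+\times\cC$ by continuity in $x$.
\end{proof}

In the next two proofs, $(a,p)$ denotes $(\partial_t\phi,\nabla\phi)(t,x)$ for the test function $\phi$ and the contact point $(t,x)\in(0,\infty)\times\oC$ under consideration.

\subsection{Hopf--Lax formula}

\begin{proposition}[Hopf--Lax formula]\label{p.hopf_lax}
If $\H\lfloor_\cC$ is convex, then \eqref{e.hopf_lax} holds.
\end{proposition}

\begin{proof}
The set $Y=\{y\in\cC:\H^*(y)<\infty\}$ is convex, and it is nonempty by Lemma~\ref{l.biconj}. After rescaling $y$, the right-hand side of \eqref{e.hopf_lax} is $g=\sup_{y\in Y}u_y$, where
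\begin{align*}
    u_y(t,x)=\psi(x+ty)-t\H^*(y).
\end{align*}
Each $u_y$ is Lipschitz, lies in $\fM$, is $L$-Lipschitz in $x$, and equals $\psi$ at $t=0$. Its derivative in the direction $(1,-y)$ is $-\H^*(y)$. At a local maximum of $u_y-\phi$, we therefore have $a=\la p,y\ra-\H^*(y)$, and this is at most $\H(p)$ because $p\in\cC$. So $u_y$ is a subsolution, and Lemma~\ref{l.sup} applies.

Let $g-\phi$ have a local minimum at $(t,x)$. For $y,y'\in Y$ and $0<s<t$, set $y''=\frac sty+\frac{t-s}{t}y'\in Y$. The convexity of $\H^*$ gives
\begin{align*}
    u_{y'}(t-s,x+sy)\leq u_{y''}(t,x)+s\H^*(y)\leq g(t,x)+s\H^*(y).
\end{align*}
Taking the supremum over $y'$, we obtain, for small $s$,
\begin{align*}
    \phi(t-s,x+sy)-\phi(t,x)\leq g(t-s,x+sy)-g(t,x)\leq s\H^*(y).
\end{align*}
Hence $a\geq\la p,y\ra-\H^*(y)$ for all $y\in Y$. Since $p\in\cC$, Lemma~\ref{l.biconj} yields $a\geq\H(p)$. Thus $g$ is a supersolution, and $g=f$.
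\end{proof}

\subsection{Hopf formula}

\begin{proposition}[Hopf formula]\label{p.hopf}
If $\psi$ is convex, then \eqref{e.hopf} holds.
\end{proposition}

\begin{proof}
Let $Z=\{z\in\cC:\psi^*(z)<\infty\}$. For $z\in\cC$ and $\lambda\geq0$, we have $\psi^*(z)\geq\lambda|z|(|z|-L)-\psi(0)$, and so $Z\subset\cC_L$. The right-hand side of \eqref{e.hopf} is $g=\sup_{z\in Z}u_z$, where
\begin{align*}
    u_z(t,x)=\la z,x\ra-\psi^*(z)+t\H(z).
\end{align*}
Each $u_z$ is an affine solution with spatial gradient in $\cC_L$, and $g(0,\cdot)=\psi$ by Lemma~\ref{l.biconj}. So Lemma~\ref{l.sup} applies.

Let $g-\phi$ have a local minimum at $(t,x)$. Since $g$ is convex on $\R_+\times\cC$, the vector $(a,p)$ is a subgradient of $g$ at $(t,x)$. In particular,
\begin{align*}
    \psi(y)=g(0,y)\geq g(t,x)-at+\la p,y-x\ra,\quad\forall y\in\cC,
\end{align*}
which means that $\psi^*(p)\leq\la p,x\ra+at-g(t,x)$. As $p\in\cC$, we get $p\in Z$ and
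\begin{align*}
    g(t,x)\geq u_p(t,x)\geq g(t,x)+t\left(\H(p)-a\right).
\end{align*}
Hence $a\geq\H(p)$. Thus $g$ is a supersolution, and $g=f$.
\end{proof}

\end{document}
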